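\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{dlw}{Drmota--Lalley--Woods theorem}
\newtheorem*{perron}{Perron--Frobenius theorem}
\newtheorem*{transfer}{Transfer theorem}
\DeclareMathOperator{\spr}{spr}
\numberwithin{equation}{section}

\begin{document}
\title[Positive systems of linear catalytic equations]{Positive Systems of Linear Catalytic Equations\\ via One Quadratic Matrix Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banderier and Drmota proved that the solutions of a positive linear system in one catalytic variable are generated by a finite grammar, and that they share a dominant square-root singularity when the system is strongly connected.

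We give a short proof of both results. The grammar consists of one quadratic matrix equation and one linear equation, and a single eigenvalue inequality carries the singularity from the first to the second.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}[c]{0.8\linewidth}
\setcounter{tocdepth}{1}
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

To decompose a combinatorial object recursively, one often has to record an auxiliary statistic, such as the final height of a path or the degree of a root face. The variable that marks this statistic is called \emph{catalytic}. Equations with such a variable go back to Tutte's work on planar maps~\cite{Tutte} and Knuth's work on stack sorting~\cite{Knuth}. The kernel method and its extensions~\cite{BF,BMJ} show that their solutions are algebraic. These methods involve subtractions, however, and the type of the dominant singularity is hard to read off from their output.

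For positive \emph{linear} systems, Banderier and Drmota~\cite{BD} recently obtained a description without subtractions and deduced a universal asymptotic law. The aim of this note is a simpler proof of their two theorems, in full generality.

\subsection{An example}\label{sec:example}

Our whole argument can be seen on the equation
\[
F(x,u)=1+xuF(x,u)+x(1+u)\frac{F(x,u)-F(x,0)}{u},
\]
which counts Motzkin paths with no horizontal step on the axis. For $F_k=[u^k]F(x,u)$ it reads
\[
F_0=1+xF_1,\qquad F_k=xF_{k-1}+xF_k+xF_{k+1}\quad(k\ge1).
\]
The geometric sequence $F_k=g^kF_0$ is a solution as soon as
\begin{equation}\label{eq:example}
g=x+(x+xg)\,g,\qquad F_0=1+xg\,F_0 .
\end{equation}
This is a finite system with nonnegative coefficients. The series $g$ has a square-root singularity at $\rho=1/3$, and $F_0=1/(1-xg)$ inherits it provided that $xg<1$ at $x=\rho$. No computation is needed to check this: the first equation in~\eqref{eq:example} forces $x+xg<1$ at every $x>0$ where $g$ converges.

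In the general case we do the same, with a matrix in place of $g$.

\subsection{Systems of linear catalytic equations}

For $\ell\ge0$, let $\Delta^\ell$ be the operator that maps $\sum_{k\ge0}a_k(x)u^k$ to $\sum_{k\ge0}a_{k+\ell}(x)u^k$.

\begin{definition}
A positive linear catalytic system of order $L\ge1$ is a system
\begin{equation}\label{eq:system}
F_i(x,u)=P_i(x,u)+x\sum_{j=1}^d\sum_{\ell=0}^L Q_{i,j,\ell}(x,u)\,\Delta^\ell F_j(x,u)\qquad(1\le i\le d)
\end{equation}
for power series $F_i(x,u)=\sum_{k\ge0}F_{i;k}(x)u^k$, in which the $P_i$ and $Q_{i,j,\ell}$ are polynomials with nonnegative real coefficients.
\end{definition}

Drmota and Hainzl~\cite{DH} established the square-root singularity for $d=1$ and $L\le2$. The proof of the general case in~\cite{BD}, the only one we know of, translates~\eqref{eq:system} into coloured lattice paths and decomposes these into two kinds of prime walks. It then extracts a finite subsystem from an infinite nonlinear one, and rewrites this subsystem in terms of differences of generating functions to obtain strong connectivity. None of these constructions is needed here. We do keep two ideas from~\cite{BD}: the equations grow monotonically with the level~$k$, and the square root comes from the Drmota--Lalley--Woods theorem.

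The algebraic device that we use instead is classical in queueing theory. Grouping levels into blocks and solving by powers of a matrix is the matrix-geometric method for quasi-birth-and-death processes~\cite{Neuts,GHT,LR}. Its quadratic matrix equation is studied as a positive polynomial system in~\cite{EWY}, and a related algebraicity theorem for banded matrices is proved in~\cite{Monsky}. On the analytic side, the closest works are those of Drmota~\cite{Drmota03} on one-sided periodic graphs and of Lalley~\cite{Lalley01} on regular languages. Both find three possible regimes for their random walks. The point of this note is that, after grouping, the whole boundary effect in~\eqref{eq:system} is one matrix inequality, and that this inequality immediately leaves only the square-root regime.

\section{Results}

As in~\cite{BD}, a series \emph{corresponds to a finite grammar} if it is a component of the unique power series solution of a finite system $y=\Phi(x,y)$, where the components $\Phi_a$ are polynomials with nonnegative coefficients.

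\begin{theorem}[{\cite[Theorem 1]{BD}}]\label{th:1}
For every system~\eqref{eq:system}, each series $F_{i;k}(x)$ corresponds to a finite grammar.
\end{theorem}

The \emph{dependency graph} of a finite or infinite system $y=\Phi(x,y)$ has an edge $a\to b$ whenever $y_b$ occurs in $\Phi_a$. The system is \emph{strongly connected} if this graph is. A series $f$ with nonnegative coefficients has a \emph{dominant square-root singularity} at $\rho\in(0,\infty)$ if $\rho$ is its radius of convergence and, for $|x|<\rho$ with $x$ close to $\rho$,
\[
f(x)=h\bigl(\sqrt{1-x/\rho}\,\bigr),\qquad\text{where $h$ is analytic at $0$ and $h'(0)<0$.}
\]

\begin{theorem}[{\cite[Theorem 2]{BD}}]\label{th:2}
Assume that the infinite linear system for the $F_{i;k}$ given by~\eqref{eq:system} is strongly connected, and that the $P_i$ are not all zero. Then all the $F_{i;k}$ have a dominant square-root singularity at the same point $\rho$.

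Moreover, there is an integer $M\ge1$ such that, for all $i,k$ and each class $n\equiv m\bmod M$, either $[x^n]F_{i;k}(x)$ vanishes on the whole class, or
\begin{equation}\label{eq:asymptotics}
[x^n]F_{i;k}(x)\sim c_{i,k,m}\,\rho^{-n}n^{-3/2}
\end{equation}
along the class, with $c_{i,k,m}>0$.
\end{theorem}

The condition on the $P_i$, which is tacit in~\cite{BD}, only excludes the zero solution.

\subsection*{Plan of the proofs}

We follow Section~\ref{sec:example}, treating all $d$ and $L$ at once.
\begin{enumerate}
\item We group consecutive levels. The infinite system becomes a three-term recurrence with matrix coefficients $A,B,C$, except that in the first equation $B$ is replaced by a smaller matrix $B_0$.
\item The recurrence is solved by the powers of the matrix $G=C+(B+AG)G$. This gives Theorem~\ref{th:1} (Section~\ref{sec:grammar}).
\item Under the hypothesis of Theorem~\ref{th:2}, the system for the nonzero entries of $G$ is strongly connected as it stands. It also forces $B+AG$, and hence $B_0+AG$, to have spectral radius less than $1$ at the singularity. This gives Theorem~\ref{th:2} (Section~\ref{sec:connected}).
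\end{enumerate}
The Drmota--Lalley--Woods theorem is quoted without proof in~\cite{BD}. For completeness, the appendix proves the version that we use.

\section{A finite grammar}\label{sec:grammar}

For series, or matrices of series, $f\preceq g$ means that $g-f$ has nonnegative coefficients. We repeatedly use the following remark. A finite or infinite system $y=\Phi(x,y)$ whose right-hand sides are polynomials divisible by $x$ has exactly one power series solution, because it expresses the coefficients of $x^n$ in terms of earlier ones. If $\Phi$ has nonnegative coefficients, so does the solution.

\subsection{Grouping the levels}

Let $K_{m,\ell}$ be the $d\times d$ matrix with entries $x\,[u^m]Q_{i,j,\ell}(x,u)$, with $K_{m,\ell}=0$ for $\ell>L$. Consider the column vectors $\mathbf F_k=(F_{i;k})_{i}$ and $\mathbf P_k=([u^k]P_i)_{i}$. Taking the coefficient of $u^k$ in~\eqref{eq:system} gives the infinite system
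\begin{equation}\label{eq:infinite}
\mathbf F_k=\mathbf P_k+\sum_{k'\ge0}T_{k,k'}\mathbf F_{k'},\qquad\text{where}\quad T_{k,k'}=\sum_{h=0}^{\min(k,k')}K_{k-h,\,k'-h}.
\end{equation}
Fix any integer $N$ larger than $L$ and than the degrees in $u$ of all $P_i$ and $Q_{i,j,\ell}$. Stack $\mathbf F_{nN},\dots,\mathbf F_{nN+N-1}$ into one vector $\mathbf f_n$, and $\mathbf P_0,\dots,\mathbf P_{N-1}$ into one vector $\mathbf p$.

\begin{lemma}\label{le:blocks}
The system~\eqref{eq:infinite} has the form
\begin{equation}\label{eq:blocks}
\mathbf f_0=\mathbf p+B_0\mathbf f_0+A\mathbf f_1,\qquad
\mathbf f_n=C\mathbf f_{n-1}+B\mathbf f_n+A\mathbf f_{n+1}\quad(n\ge1),
\end{equation}
where $A,B,B_0,C$ are $dN\times dN$ matrices with entries in $x\,\mathbb R_{\ge0}[x]$, and $B_0\preceq B$.
\end{lemma}

\begin{proof}
We have $K_{m,\ell}=0$ unless $m,\ell<N$. Hence $T_{k,k'}=0$ for $|k-k'|\ge N$, so that the matrix $T=(T_{k,k'})$, cut into blocks of $N$ levels, is block tridiagonal. The difference
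\[
T_{k+N,k'+N}-T_{k,k'}=\sum_{h=1}^{N}K_{k+h,\,k'+h}
\]
has nonnegative coefficients and vanishes unless $k,k'<N$. So the blocks are constant along each diagonal, except that the upper left one may be smaller.
\end{proof}

\subsection{Proof of Theorem~\ref{th:1}}

Define two matrices $G,W$ of power series with nonnegative coefficients by
\begin{equation}\label{eq:GW}
G=C+BG+AG^2,\qquad W=(I-B_0-AG)^{-1}.
\end{equation}

\begin{lemma}\label{le:solution}
The solution of~\eqref{eq:blocks} is $\mathbf f_n=G^nW\mathbf p$. Furthermore, $W$ is the upper left $dN\times dN$ block of $\sum_{j\ge0}T^j$.
\end{lemma}

\begin{proof}
The vectors $G^nW\mathbf p$ satisfy the equations with $n\ge1$ by the definition of $G$, and the first equation by the definition of $W$. Applying $\sum_jT^j$ to $(\mathbf p,0,0,\dots)$ also gives a solution. By uniqueness the two agree, and this holds for every vector $\mathbf p$.
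\end{proof}

Given $k$, choose $N>k$. Then $F_{i;k}$ is an entry of $\mathbf f_0$, and $(G,\mathbf f_0)$ is the unique power series solution of
\[
G=C+BG+AG^2,\qquad \mathbf f_0=\mathbf p+(B_0+AG)\,\mathbf f_0 .
\]
Read entry by entry, this is a finite polynomial system with nonnegative coefficients. This proves Theorem~\ref{th:1}.\qed

\section{The strongly connected case}\label{sec:connected}

\subsection{Classical tools}

We use three textbook results. Below, $\spr$ is the spectral radius, and moduli of and inequalities between numerical matrices are taken entrywise.

\begin{perron}[{\cite[Chapter 8]{HJ}}]
Let $X$ be an irreducible nonnegative matrix. Then $\spr X$ is a simple eigenvalue, with positive left and right eigenvectors. If $Z$ is a complex matrix with $|Z|\le X$, then $\spr Z\le\spr X$, and the inequality is strict if $|Z|\ne X$.
\end{perron}

\begin{dlw}[{\cite{Drmota97,Lalley93,Woods}, \cite[Section VII.6]{FS}}]
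Let $y=\Phi(x,y)$ be a finite strongly connected system, nonlinear in $y$, whose right-hand sides are polynomials with nonnegative coefficients and are divisible by $x$. Suppose that no component $y_a(x)$ of its solution is zero. Then:
\begin{enumerate}
\item[(i)] all $y_a$ have a dominant square-root singularity at the same point $\rho$;
\item[(ii)] if $|\zeta|=\rho$ and $|y_a(\zeta)|<y_a(\rho)$ for all $a$, then all $y_a$ are analytic at $\zeta$.
\end{enumerate}
\end{dlw}

\begin{transfer}[{\cite[Chapter VI]{FS}}]
If $f$ has a dominant square-root singularity at $\rho$ and no other singularity on $|x|=\rho$, then $[x^n]f(x)\sim c\rho^{-n}n^{-3/2}$ for some $c>0$.
\end{transfer}

\subsection{The quadratic equation is strongly connected}

From now on, \eqref{eq:infinite} is strongly connected. This means that $\sum_jT^j$ has no zero entry. In particular $A\ne0$, $C\ne0$ and, by Lemma~\ref{le:solution}, \emph{$W$ has no zero entry}.

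Put $U=B+AG$, so that $G=C+UG$. Since $B_0\preceq B$,
\begin{equation}\label{eq:U}
\sum_{j\ge0}U^j\succeq W\qquad\text{and}\qquad G=\sum_{j\ge0}U^jC\succeq WC.
\end{equation}
By the first relation, $U$ is irreducible. By the second, $G_{ab}\ne0$ if and only if $b\in S$, where $S\neq\emptyset$ is the set of indices of the nonzero columns of $C$.

\begin{lemma}\label{le:connected}
In the system $Y=C+(B+AY)Y$, set the columns of $Y$ outside $S$ equal to zero. The resulting system for the $Y_{ab}$, $b\in S$, is strongly connected and nonlinear.
\end{lemma}

\begin{proof}
If $U_{ac}\ne0$, then the polynomial $(B+AY)_{ac}$ is nonzero, so $Y_{cb}$ occurs in the equation for $Y_{ab}$. As $U$ is irreducible, any two unknowns in the same column can be reached from each other. Now choose $a,c$ with $A_{ac}\ne0$. For all $b,b'\in S$, the equation for $Y_{ab}$ contains the term $A_{ac}Y_{cb'}Y_{b'b}$. This term is nonlinear, and it leads from column $b$ to column $b'$.
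\end{proof}

\subsection{Proof of Theorem~\ref{th:2}: the singularity}\label{sec:singularity}

By Lemma~\ref{le:connected}, the Drmota--Lalley--Woods theorem applies to the nonzero entries of $G$. Let $\rho$ be their singularity. Then $G$ converges for $|x|\le\rho$, and near $\rho$ it is an analytic function of $s=\sqrt{1-x/\rho}$, with
\[
G(x)=G(\rho)-sH+O(s^2).
\]
The columns of $H$ indexed by $S$ are positive and the others are zero.

Let $v$ be a positive left eigenvector of $U(\rho)$ for the eigenvalue $\spr U(\rho)$. Multiplying $G=C+UG$ by $v$ gives
\[
\bigl(1-\spr U(\rho)\bigr)\,vG(\rho)=vC(\rho).
\]
The vectors $vG(\rho)$ and $vC(\rho)$ are nonnegative and nonzero, so $\spr U(\rho)<1$. As $B_0+AG\preceq U$, we obtain the key inequality
\begin{equation}\label{eq:key}
\spr\bigl(B_0(x)+A(x)G(x)\bigr)\le\spr U(\rho)<1\qquad(|x|\le\rho).
\end{equation}
Therefore $W=(I-B_0-AG)^{-1}$ is analytic at every point of the closed disc at which $G$ is, and near $\rho$ it is an analytic function of $s$. Since $x=\rho(1-s^2)$, expanding the inverse gives
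\[
W(x)=W(\rho)-s\,W(\rho)A(\rho)HW(\rho)+O(s^2).
\]
Here $W(\rho)$ is positive, while $A(\rho)H$ is nonnegative and nonzero. So the coefficient of $s$ is negative in every entry, and every entry of $W$ has a dominant square-root singularity at $\rho$.

The same then holds for every entry of $\mathbf f_0=W\mathbf p$, because $\mathbf p$ is a nonzero vector of polynomials with nonnegative coefficients. These entries are the $F_{i;k}$ with $k<N$. Finally, $N$ may be taken arbitrarily large, and $\rho$ does not depend on $N$, since it is the radius of convergence of $F_{1;0}$. This proves the first assertion of Theorem~\ref{th:2}.\qed

\subsection{Proof of Theorem~\ref{th:2}: the coefficients}

It remains to deal with periodicity. In the dependency graph of~\eqref{eq:infinite}, regard each monomial of degree $e$ in an entry of $T$ as an edge of length $e$. By Lemma~\ref{le:solution}, the exponents occurring in $W_{ab}$ are the lengths of the walks from $a$ to $b$. Let $M$ be the greatest common divisor of the lengths of all closed walks. All walks from $a$ to $b$ can be closed by the same return walk, so their lengths agree modulo $M$. Hence
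\begin{equation}\label{eq:period}
W_{ab}(x)=x^{e_{ab}}\varphi_{ab}(x^M)
\end{equation}
for some integer $e_{ab}\ge0$ and some power series $\varphi_{ab}$.

Let $|\omega|=1$ and $\omega^M\ne1$. Then some closed walk has a length $q$ with $\omega^q\ne1$. A walk from $a$ to $b$ can visit a vertex of this closed walk, and then either run through it or not. So every entry of $W$ contains two exponents that differ by $q$, and by~\eqref{eq:U} so does every nonzero entry of $G$. The triangle inequality is therefore strict: $|G_{ab}(\rho\omega)|<G_{ab}(\rho)$ for $b\in S$. By part~(ii) of the Drmota--Lalley--Woods theorem $G$ is analytic at $\rho\omega$, and by~\eqref{eq:key} so is $W$.

Consequently, the only singularity of $\varphi_{ab}$ on its circle of convergence is a square-root singularity at $\rho^M$, and the transfer theorem applies to $\varphi_{ab}$. By~\eqref{eq:period}, each entry of $W\mathbf p$ is a finite sum of terms $c\,x^e\varphi_{ab}(x^M)$ with $c>0$. If no term has $e\equiv m\bmod M$, the coefficients vanish on the class of $m$. Otherwise, adding the contributions of these terms gives~\eqref{eq:asymptotics}.\qed

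\medskip
Formula~\eqref{eq:period} also describes the remaining points $\zeta$ of the circle, those with $\zeta^M=\rho^M$: near each of them, $F_{i;k}$ is an analytic function of $\sqrt{1-x/\zeta}$.

\appendix
\section{The Drmota--Lalley--Woods theorem}

The following argument is the classical one (compare~\cite{Lalley93} and~\cite[Section VII.6]{FS}).

\smallskip\noindent\emph{Convergence.}
By the implicit function theorem, $y(x)$ converges near $0$. No component is zero, so an edge $a\to b$ gives $y_a\succeq cx^ey_b$ for some $c>0$ and $e\ge1$. By strong connectivity, such a relation holds for all $a,b$. Hence the components have a common radius of convergence $\rho$. A nonlinear monomial in some $\Phi_a$ then gives a relation $y_a\succeq cx^ey_a^2$, so that $cx^ey_a(x)\le1$ on $(0,\rho)$. It follows that $\rho$ and the positive vector $\tau=y(\rho)$ are finite. In particular, $y$ is continuous on $|x|\le\rho$.

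\smallskip\noindent\emph{The Jacobian.}
Let $J(x)=\Phi_y(x,y(x))$. This matrix is nonnegative and irreducible for $0<x\le\rho$. On $(0,\rho)$ we have $y'=\Phi_x+Jy'\ge Jy'$ and $y'>0$. Multiplying by a left Perron eigenvector shows that $\spr J(x)\le1$, and by continuity $\spr J(\rho)\le1$. If $|\zeta|=\rho$ and $\spr J(\zeta)<1$, the implicit function theorem continues $y$ analytically to $\zeta$. For $\zeta=\rho$ this is impossible, since a series with nonnegative coefficients is singular at its radius of convergence (Pringsheim's theorem). Thus $\spr J(\rho)=1$.

\smallskip\noindent\emph{Proof of} (ii).
We have $|J(\zeta)|\le J(\rho)$. By nonlinearity, some entry of $\Phi_y$ depends on $y$, and in that entry the inequality is strict. So $\spr J(\zeta)<1$, and $y$ is analytic at $\zeta$.

\smallskip\noindent\emph{Proof of} (i).
Let $v,w$ be positive left and right eigenvectors of $J(\rho)$ for the eigenvalue~$1$, and evaluate all derivatives of $\Phi$ at $(\rho,\tau)$. Since $v\Phi_x>0$, the kernel of the linear map $(\xi,\eta)\mapsto\Phi_x\xi+(J(\rho)-I)\eta$ is spanned by $(0,w)$. This map is therefore onto. By the implicit function theorem, the complex solutions of $y=\Phi(x,y)$ near $(\rho,\tau)$ form an analytic curve $(X(t),Y(t))$, which passes through $(\rho,\tau)$ at $t=0$ with $X'(0)=0$ and $Y'(0)=w$. Differentiating $Y=\Phi(X,Y)$ twice at $t=0$ and multiplying by $v$ gives
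\[
v\Phi_x\,X''(0)=-v\,\Phi_{yy}(w,w),
\]
which is negative by nonlinearity. Hence $1-X(t)/\rho=\sigma(t)^2$ for an analytic function $\sigma(t)=\kappa t+O(t^2)$ with $\kappa>0$. With $\sigma$ as the parameter, the curve becomes
\[
x=\rho(1-\sigma^2),\qquad y=\tau+\sigma w/\kappa+O(\sigma^2).
\]
For real $x<\rho$ close to $\rho$, the point $(x,y(x))$ lies on this curve, and $y(x)<\tau$ selects $\sigma=-\sqrt{1-x/\rho}$. By the identity theorem, this representation extends to complex $x$ near $\rho$ with $|x|<\rho$.\qed

\begin{thebibliography}{99}

\bibitem{BD} C.~Banderier and M.~Drmota, Combinatorics and asymptotics of positive systems of linear catalytic equations, arXiv:2605.22241, 2026.

\bibitem{BF} C.~Banderier and P.~Flajolet, Basic analytic combinatorics of directed lattice paths, \emph{Theoret. Comput. Sci.} 281 (2002), 37--80.

\bibitem{BMJ} M.~Bousquet-M\'elou and A.~Jehanne, Polynomial equations with one catalytic variable, algebraic series and map enumeration, \emph{J. Combin. Theory Ser. B} 96 (2006), 623--672.

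\bibitem{Drmota97} M.~Drmota, Systems of functional equations, \emph{Random Structures Algorithms} 10 (1997), 103--124.

\bibitem{Drmota03} M.~Drmota, Discrete random walks on one-sided ``periodic'' graphs, \emph{Discrete Math. Theor. Comput. Sci. Proc.} AC (2003), 83--94.

\bibitem{DH} M.~Drmota and E.-M.~Hainzl, Universal asymptotic properties of positive functional equations with one catalytic variable, arXiv:2212.07741.

\bibitem{EWY} K.~Etessami, D.~Wojtczak and M.~Yannakakis, Quasi-birth-death processes, tree-like QBDs, probabilistic 1-counter automata, and pushdown systems, \emph{Performance Evaluation} 67 (2010), 837--857.

\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{GHT} H.~R.~Gail, S.~L.~Hantler and B.~A.~Taylor, Non-skip-free M/G/1 and G/M/1 type Markov chains, \emph{Adv. in Appl. Probab.} 29 (1997), 733--758.

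\bibitem{HJ} R.~A.~Horn and C.~R.~Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge University Press, 2013.

\bibitem{Knuth} D.~E.~Knuth, \emph{The Art of Computer Programming, Vol.~1}, Addison-Wesley, 1968.

\bibitem{Lalley93} S.~P.~Lalley, Finite range random walk on free groups and homogeneous trees, \emph{Ann. Probab.} 21 (1993), 2087--2130.

\bibitem{Lalley01} S.~P.~Lalley, Random walks on regular languages and algebraic systems of generating functions, \emph{Contemp. Math.} 287 (2001), 201--230.

\bibitem{LR} G.~Latouche and V.~Ramaswami, \emph{Introduction to Matrix Analytic Methods in Stochastic Modeling}, SIAM, 1999.

\bibitem{Monsky} P.~Monsky, Generating functions attached to some infinite matrices, \emph{Electron. J. Combin.} 18 (2011), Paper P5.

\bibitem{Neuts} M.~F.~Neuts, \emph{Matrix-Geometric Solutions in Stochastic Models}, Johns Hopkins University Press, 1981.

\bibitem{Tutte} W.~T.~Tutte, A census of planar maps, \emph{Canad. J. Math.} 15 (1963), 249--271.

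\bibitem{Woods} A.~R.~Woods, Coloring rules for finite trees, and probabilities of monadic second order sentences, \emph{Random Structures Algorithms} 10 (1997), 453--485.

\end{thebibliography}

\end{document}
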